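\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\ra}{\rightarrow}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\unr}{\operatorname{unr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}

\title{Optimal bounds for torsion on abelian varieties over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a $p$-adic field with ramification index $e$ and residue cardinality $q$, and put $s=\frac{pe}{p-1}$. We show that a $d$-dimensional commutative formal group over the integers of $K$ has at most $s^d$ rational torsion points. It follows that a $d$-dimensional abelian variety $A/K$ with potentially good (or merely anisotropic) reduction has $O_d((eq)^d)$ rational torsion points, and $O_d(e^d)$ if the reduction is purely additive. The exponent $d$ of $e$ is optimal; earlier general bounds had exponent at least $2d$. For each $d$ and all but finitely many $q$ we obtain the bound $(2q+2)^ds^d$ in the anisotropic case and $[(1+\sqrt q)^2]^ds^d$ in the potentially good case. For each $d$ and all but finitely many $p$ we obtain $(9s)^d$ in the purely additive case. All three bounds are attained in every dimension.
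\end{abstract}

\maketitle

\section{Introduction}

Let $K/\Q_p$ be a finite extension with residue field $k$ of cardinality $q$. Let $v$ be the valuation on $\overline K$ with $v(K^\times)=\Z$, and put
\[ e=v(p),\qquad s=\frac{pe}{p-1}. \]
We ask how large the torsion subgroup of a $d$-dimensional abelian variety over $K$ can be.

Example 1: If $K$ contains a root of unity of order $p^a$, then $p^a\le s$. So $\Gm^d(K)$ has at most $(q-1)^ds^d$ torsion points, and equality holds for suitable cyclotomic fields.

Example 2: Tate curves over $K$ have arbitrarily large torsion subgroups, so for abelian varieties some hypothesis on the reduction is needed.

Clark \cite{Clark} bounded $\#A(K)[\tors]$ for all $A$ with potentially good reduction; his bound is exponential in $e$. Clark and Xarles \cite{CX} extended this to \emph{anisotropic reduction}, meaning that the N\'eron special fibre contains no copy of $\Gm$ over $k$, and they made the bound polynomial in $e$. Their method bounds the exponent of the torsion in the formal group by $s$ and the number of its generators by $2d$. Even for good reduction this gives a bound of order $q^de^{2d}$, and the exponent $2d$ is still present in the recent bound of Melistas for CM abelian varieties \cite{Melistas}. (Ozeki and Yoshida \cite{OY} have finer results on the growth of torsion over certain Galois extensions of a base field with $e<p-1$.) We show that the true order of magnitude is that of Example 1, and in most cases we find the best constant.

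We fix some notation. As in \cite{Clark}, $\lambda$, $\mu$ and $\beta$ are the unipotent, toric and abelian ranks of the N\'eron special fibre $\mathcal A_k$ of $A$, so $\lambda+\mu+\beta=d$. The reduction is \emph{semistable} if $\lambda=0$ and \emph{purely additive} if $\lambda=d$. Potentially good reduction implies $\mu=0$. We let $n$ be the degree of the smallest extension of $K^{\unr}$ over which $A$ becomes semistable. It divides $\#GL_{2d}(\Z/N\Z)$ for every $N\ge3$ prime to $p$, so $n\le 4^{4d^2}$, and it is prime to $p$ if $p>2d+1$; see \cite{ST}, \cite[Exp.~IX]{SGA7} and \cite{SZ}.

We write $[x]$ for the integer part of $x$, and $[x]_p$ for the largest of $1,p,p^2,\dots$ not exceeding $\max\{1,x\}$. Finally, $m(d)$ is the largest integer $m$ with $\varphi(m)\le 2d$. Thus $m(1)=6$, $m(2)=12$, $m(3)=18$, and in general $6d\le m(d)=O(d\log\log 3d)$.

\begin{mainthm}
Let $A/K$ be a $d$-dimensional abelian variety with anisotropic reduction. \\
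a) We have
\[ \#A(K)[\tors]\ \le\ 4^\lambda\,(2q+2)^\mu\,[(1+\sqrt q)^2]^\beta\,[ns]_p^{\,d}\ \le\ (8n)^d\,e^d\,q^{d-\lambda}. \]
b) Suppose that $p>2d+1$, or that $q\ge 4n^d$, or that $A$ is semistable. Then
\begin{equation}\label{aniso}
\#A(K)[\tors]\le (2q+2)^d\,s^d .
\end{equation}
If moreover $\mu=0$, for instance if the reduction is potentially good, then
\begin{equation}\label{potgood}
\#A(K)[\tors]\le [(1+\sqrt q)^2]^d\,s^d .
\end{equation}
c) If the reduction is purely additive and $p>m(d)$, then
\begin{equation}\label{additive}
\#A(K)[\tors]\le (9s)^d .
\end{equation}
\end{mainthm}

Remark: Since $n$ is bounded in terms of $d$, part b) applies for each $d$ to all but finitely many residue fields, whatever the value of $e$. One would like to drop its hypothesis altogether, and we have not been able to do so. Section 2.4 says what remains.

None of the three bounds can be lowered in general.

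\begin{thm}\label{sharp}
Fix $d\ge1$, $a\ge 1$ and a power $q$ of $p$. In each of the following cases there exist a $p$-adic field $K$ with residue cardinality $q$ and a $d$-dimensional abelian variety $A/K$ with the stated properties. \\
a) For all $q$: $s=p^a$, $A$ is semistable with anisotropic reduction, and equality holds in \eqref{aniso}. \\
b) For $p\nmid[2\sqrt q]$, for instance $q=p\ge5$: $s=p^a$, $A$ has good reduction, and equality holds in \eqref{potgood}. For the other $q$ there is such an $A$ with at least $([(1+\sqrt q)^2]-1)^ds^d$ rational torsion points. \\
c) For $p\equiv1\pmod 3$: $s=p^a/3$, $A$ has purely additive, potentially good reduction, and equality holds in \eqref{additive}. \\
d) For $p^a>2$: $s=p^a/2$, $A$ has purely additive reduction, and $\#A(K)[\tors]\ge(2s)^d$.
\end{thm}

There is also a global consequence.

\begin{cor}\label{global}
Let $A$ be a $d$-dimensional abelian variety over a number field $F$, with purely additive reduction at some finite place. Then $\#A(F)[\tors]\le C(d)\,[F:\Q]^d$, where $C(d)$ depends only on $d$. The exponent $d$ is best possible.
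\end{cor}

Proof: Apply part a) of the Main Theorem at that place, where $e\le[F:\Q]$. Examples showing that the exponent is optimal are given in Section 3.3. \qed

The main new ingredient is the following result on formal groups. By a \emph{point} of a formal group we mean one with coordinates in the maximal ideal of $\OO_{\overline K}$.

\begin{thm}\label{formal}
Let $\FF$ be a commutative formal group law in the variables $x_1,\dots,x_d$ over the integers of a finite extension of $K$. Let $r_1,\dots,r_d$ be positive real numbers with $\max r_i\le\frac p2\min r_i$. If $H$ is a finite group of points of $\FF$ such that $v(x_i(P))\ge r_i$ for all $i$ and all $P\in H$, then
\[ \#H\ \text{ divides }\ \prod_{i=1}^d\,[s/r_i]_p . \]
\end{thm}

Taking all $r_i=1$, we see that the $K$-rational torsion of a formal group over $\OO_K$ has order dividing $[s]_p^d$. Hence $\#A(K)[\tors]$ divides $[s]_p^d\cdot\#\mathcal A_k(k)$ for \emph{every} $d$-dimensional abelian variety $A/K$.

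Remark: For $d=1$, Theorem \ref{formal} can be proved with Newton polygons. In higher dimension the closest results we know are those of Rabinoff \cite{Rabinoff} and Hattori \cite{Hattori}. For $p$-divisible groups sufficiently close to ordinary, they identify the $p^a$-torsion in a suitable ball with the canonical subgroup, which has order $p^{ad}$. Theorem \ref{formal} needs no hypothesis on the Hasse invariant or the height. Its proof uses the tubular neighbourhoods of Abbes and Saito \cite{AS}, which were applied to group schemes by Abbes and Mokrane \cite{AM}. The threshold $s$ is familiar from Fontaine's ramification bound for group schemes killed by $p$ \cite{Fontaine}. To pass to abelian varieties we use uniformization, as Clark and Xarles do, together with Edixhoven's tame descent \cite{Edixhoven}.

Theorem \ref{formal} and the Main Theorem are proved in Section 2, and Theorem \ref{sharp} in Section 3.

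\section{The proof of the Main Theorem}

Section 2.1 contains the proof of Theorem \ref{formal}. In Section 2.2 we deduce part a) of the Main Theorem. In Section 2.3 we refine the estimate in the tame case and deduce parts b) and c). Section 2.4 contains comparisons and open problems.

\subsection{Finite subgroups of formal groups}\

Let $\FF$ and $H\ne0$ be as in Theorem \ref{formal}. Enlarging the base ring $\OO$, we may assume that the points of $H$ are defined over it. Put $R=\OO[[x_1,\dots,x_d]]$, and let a bar denote reduction modulo the maximal ideal of $\OO$. For a point $P$ put $v(P)=\min_i v(x_i(P))$, and for real $t>0$ let $D(t)$ be the subgroup of points with $v(P)\ge t$. Put
\[ t_0=\frac{e}{p-1},\qquad\text{so that}\qquad s=pt_0=t_0+e. \]
Multiplication by $p$ has the form $px+p\cdot(\text{terms of degree}\ge2)+(\text{terms of degree}\ge p)$. This gives two standard facts, the second by successive approximation:
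\begin{equation}\label{multp}
v(pP)\ge\min\{p\,v(P),\,v(P)+e\},\qquad pD(t)=D(t+e)\ \text{ for } t>t_0 .
\end{equation}

We recall the construction of $\FF/H$. The schematic closure $\mathcal H$ of $H$ is a connected finite flat group scheme, acting freely on $\operatorname{Spec}R$ by translations. Let $R'=R^H=R^{\mathcal H}$. By \cite[Exp.~V, 4.1]{SGA3}, $\operatorname{Spec}R$ is an $\mathcal H$-torsor over $\operatorname{Spec}R'$, so $R$ is free of rank $b=\#H$ over $R'$. By flat descent $R'$ is a complete noetherian local ring and $\bar R'$ is regular. Hence $R'=\OO[[y_1,\dots,y_d]]$, where we may take $y_i(0)=0$. The group law descends to a formal group law $\FF'$ in the $y_i$. The homomorphism $\phi=(y_1,\dots,y_d):\FF\ra\FF'$ is surjective on points and has kernel $\mathcal H$.

By the structure theorem for finite connected group schemes over a perfect field \cite[14.4]{WaterhouseBook}, there are formal coordinates $z_1,\dots,z_d$ on $\bar R$ and powers $N_1,\dots,N_d\ge1$ of $p$ such that
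\begin{equation}\label{structure}
(\bar y_1,\dots,\bar y_d)\bar R=(z_1^{N_1},\dots,z_d^{N_d})\bar R,\qquad \#H=N_1\cdots N_d .
\end{equation}
Put $N_H=\max N_i\ge p$ and $j=\min_{P\in H}v(P)$.

Let $D'(t)$ be the analogue of $D(t)$ for $\FF'$, and consider the \emph{tubes} $U(t)=\phi^{-1}(D'(t))$ around $H$. Applying \eqref{multp} to $\FF'$ gives
\begin{equation}\label{tubes}
U(t+e)=H+pU(t)\qquad\text{for } t>t_0 .
\end{equation}
For $f\in R$ and $t>0$ define
\[ h_f(t)=\inf_{P\in U(t)}v(f(P)),\qquad \rho(t)=\min_i h_{x_i}(t)=\inf_{P\in U(t)}v(P). \]
We will see that these functions are concave and that their initial slopes detect the $N_i$. On the other hand, \eqref{tubes} forces them to grow quickly until they reach their final values. The theorem comes from comparing these two facts.

\begin{lemma}\label{concave}
Let $f\in R$ satisfy $f(0)=0$ and $\bar f\neq0$. \\
a) The function $h_f$ is the minimum of finitely many affine functions with nonnegative rational coefficients, and $h_f(t)=\delta(f)\,t$ for small $t$, for some constant $\delta(f)$. In particular $h_f$ is concave and nondecreasing, and $h_f(t)/t$ is nonincreasing and at most $\delta(f)$. \\
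b) We have $\delta(f)\ge1/N_H$. If $z_i$ occurs in the linear term of $\bar f$, then $\delta(f)\le 1/N_i$.
\end{lemma}

Proof: a) Let $Z^b+a_1Z^{b-1}+\dots+a_b$ be the characteristic polynomial of $f$ over $R'$, and write $a_\nu=\sum_I c_{\nu,I}y^I$. At a point $Q$ of $\FF'$ its roots are the values of $f$ on $\phi^{-1}(Q)$, and their smallest valuation is $\min_\nu v(a_\nu(Q))/\nu$. The infimum of $v(a_\nu(Q))$ over $D'(t)$ is the Gauss valuation, so
\[ h_f(t)=\min_{\nu,I}\ \frac{v(c_{\nu,I})+t|I|}{\nu}. \]
Since $\OO$ is discretely valued, finitely many terms suffice for all $t$. As $\bar f$ is not nilpotent, some $\bar a_\nu$ is nonzero. This proves a), with $\delta(f)=\min_\nu\ord(\bar a_\nu)/\nu$, where $\ord$ denotes the order in the variables $\bar y_i$.

b) Put $N=N_H$. By \eqref{structure}, $\bar f^N$ lies in $(\bar y_1,\dots,\bar y_d)\bar R$. So the $\nu$th coefficient of its characteristic polynomial has order at least $\nu$. That coefficient is $\bar a_\nu^N$, because $N$ is a power of $p$. Hence $\delta(f)\ge1/N$.

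Now suppose $z_i$ occurs in the linear term of $\bar f$, and set $z_l=0$ for $l\ne i$. Then $\bar f$ has order $1$ in $z_i$, while by \eqref{structure} $\bar a_\nu$ has order at least $\nu\,\delta(f)N_i$ in $z_i$. The equation $\bar f^b=-\sum_{\nu\ge1}\bar a_\nu\bar f^{\,b-\nu}$ therefore forces $\delta(f)N_i\le1$. \qed

It follows that $\rho$ also has the properties listed in a), and that $\rho(t)=t/N_H$ for small $t$.

\begin{lemma}\label{height}
We have $\rho(t)=j$ for all $t\ge s$. Consequently $N_H\le s/j$.
\end{lemma}

Proof: Since $H\subset U(t)$, we always have $\rho(t)\le j$. Let $t>t_0$. By \eqref{multp} and \eqref{tubes},
\[ \rho(t+e)\ge\min\{j,\ p\rho(t),\ \rho(t)+e\}. \]
Since $\rho(t)/t$ is nonincreasing, we also have $\rho(t+e)\le\rho(t)+e\rho(t)/t$. This upper bound is less than $p\rho(t)$, because $e/t<p-1$ and $\rho(t)>0$. It is less than $\rho(t)+e$, because $\rho(t)/t\le1/N_H<1$. Hence $\rho(t+e)=j$. By continuity $\rho(s)=j$, and $\rho(s)\le s/N_H$. \qed

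By \eqref{structure}, this already proves Theorem \ref{formal} when the $r_i$ are equal. For the general case we apply Lemma \ref{height} again, inside a smaller ball.

\begin{lemma}\label{rescale}
Let $N$ be a power of $p$ with $j>2t_0/N$. Then $\rho(t)\ge t/N$ for all $t>t_0$ sufficiently close to $t_0$.
\end{lemma}

Proof: Put $r=\rho(t_0)$, a positive rational number. If $r>t_0/N$ we conclude by continuity, so assume $r\le t_0/N$. Then $j-r>t_0/N$. Since $\rho$ is concave and nondecreasing with $\rho(s)=j>r$, we have $\rho(t)>r$ for all $t>t_0$.

Enlarge $\OO$ so that it contains an element $\varpi$ of valuation $r$. The points with $v(P)>r$ are the points of a formal group law $\FF^*$ over $\OO$ in the variables $x_i/\varpi$, and they include $H$. We use an asterisk for the objects attached to $(\FF^*,H)$. Since $j^*=j-r$, Lemma \ref{height} gives $N_H^*\le s/(j-r)<pN$. Both $N^*_H$ and $N$ are powers of $p$, so $N_H^*\le N$.

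We claim that $U(t)\subset U^*(t-t_0)$ for $t>t_0$. Choose a rational $t'$ with $t_0<t'<t$. The affinoid $U(t')$ is a finite \'etale Galois cover of the closed ball $D'(t')$, with group $H$. Since $\rho(t')>r$, each $y_i^*\in\OO[[x/\varpi]]$ converges on $U(t')$. It is $H$-invariant, so it descends to an analytic function on $D'(t')$, which is bounded by $1$ and vanishes at the origin. By its power series expansion, such a function has valuation at least $t-t'$ on $D'(t)$. Letting $t'$ tend to $t_0$ proves the claim.

For $t$ slightly larger than $t_0$ we get
\[ \rho(t)\ge r+\rho^*(t-t_0)=r+\frac{t-t_0}{N_H^*}\ge r+\frac{t-t_0}{N}. \]
So the slope of $\rho$ just to the right of $t_0$ is at least $1/N$. By concavity the same holds for all earlier slopes, and the lemma follows. \qed

Proof of Theorem \ref{formal}: By \eqref{structure} it suffices to show that, for each power $N>1$ of $p$,
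\begin{equation}\label{count}
\#\{i: N_i\ge N\}\le\#\{i: r_i\le s/N\}.
\end{equation}
This is trivial if $\max r_i\le s/N$. Otherwise $j\ge\min r_i\ge\frac2p\max r_i>2t_0/N$, so Lemma \ref{rescale} applies.

Let $l$ be an index with $r_l>s/N$, and take $t$ slightly larger than $t_0$. By \eqref{tubes}, each point of $U(t+e)$ has the form $P+pQ$ with $P\in H$ and $Q\in U(t)$. The difference $x_l(P+pQ)-x_l(P)$ has valuation at least $v(pQ)$, and $v(Q)\ge t/N$. Therefore
\[ h_{x_l}(t+e)\ \ge\ \min\Big\{r_l,\ \frac{pt}{N},\ \frac tN+e\Big\}\ >\ \frac{t+e}{N}. \]
Here the strict inequality uses, in turn, that $t+e$ is close to $s$, that $t>t_0$, and that $N>1$. By Lemma \ref{concave}a) we get $\delta(x_l)>1/N$. By Lemma \ref{concave}b), the linear term of $\bar x_l$ then involves only those $z_i$ with $N_i<N$. These linear terms are independent, so $\#\{l:r_l>s/N\}\le\#\{i:N_i<N\}$. This is \eqref{count}. \qed

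\subsection{The proof of part a)}\

Choose a finite Galois extension $M/K$ of ramification index $n$ over which $A$ is semistable. Let $k_M$ be its residue field, $\Delta$ its Galois group and $\Gamma\subset\Delta$ the inertia group. Let $\mathcal G/\OO_M$ be the identity component of the N\'eron model of $A_M$, on which $\Delta$ acts semilinearly. Its special fibre is an extension
\[ 0\ra T\ra G\ra B\ra0 \]
of an abelian variety by a torus, and $\Gamma$ acts on $G$ by $k_M$-automorphisms. Let $A^1$ be the group of points of $A(K)$ that lie in the kernel of $\mathcal G(\OO_M)\ra G(k_M)$. These are points of the formal group of $\mathcal G$.

We use the following consequence of rigid uniformization \cite[\S1]{BX}. There is a lattice $\Lambda$, on which $\Gal(\overline K/K)$ acts through a finite quotient, with an equivariant isomorphism $\Lambda\otimes\Q\cong X_*(T)\otimes\Q$ and an exact sequence of Galois modules
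\begin{equation}\label{unif}
0\ra\mathcal G(\OO_{\overline K})\ra A(\overline K)\ra\Lambda\otimes\Q/\Z\ra0 .
\end{equation}
In particular, inertia acts on $\Lambda$ through $\Gamma$.

Let $S$ be the reduced identity component of $G^\Gamma$. It is semiabelian, and the action of $\Delta/\Gamma$ descends it to $k$. Fix a prime $\ell\ne p$. The inertia invariants in $V_\ell A$ form the rational Tate module of the N\'eron special fibre. Applying this over $M$ and over $K$ gives
\[ V_\ell S=(V_\ell G)^\Gamma=V_\ell\mathcal A_k^0 \]
as Frobenius modules. So $S$ has toric rank $\mu$ and abelian rank $\beta$, and its toric part is anisotropic. Hence $\Lambda^\Gamma$ has rank $\mu$ and has no nonzero vector fixed by Frobenius. Put
\[ Y=\big((\Lambda/\Lambda^\Gamma)\otimes\Q/\Z\big)\times(G/S)(\bar k),\qquad c=\#Y^\Gamma . \]
The space $V_\ell Y$ has no nonzero $\Gamma$-invariants, and its dimension is $2(\dim T-\mu)+2(\dim B-\beta)=2\lambda$.

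The next estimate is of a familiar kind; compare \cite{Lorenzini} and \cite{CX}.

\begin{prop}\label{index}
a) $[A(K):A^1]\le c\,(2q+2)^\mu\,[(1+\sqrt q)^2]^\beta$. \\
b) We have $c\le4^\lambda$. If $\Gamma$ is cyclic with generator $\sigma$, then $c\le\det(1-\sigma\mid V_\ell Y)$.
\end{prop}

Proof: a) By \eqref{unif}, the index is at most $\#(\Lambda\otimes\Q/\Z)^{\Gal(\overline K/K)}\cdot\#G(k_M)^\Delta$. By left exactness of invariants this is at most
\[ c\cdot\#(\Lambda^\Gamma\otimes\Q/\Z)^{\mathrm{Frob}}\cdot\#S(k). \]
The middle factor is $|\det(1-\mathrm{Frob}\mid\Lambda^\Gamma)|\le2^\mu$. The toric part of $S$ has at most $(q+1)^\mu$ rational points. Its abelian part has at most $(q+1+[2\sqrt q])^\beta=[(1+\sqrt q)^2]^\beta$, by Serre's refinement of the Weil bound (see \cite{AHL}).

b) Let a finite solvable group $\Gamma$ act on a lattice $\Lambda_0$ and on a semiabelian variety $G_0/\bar k$. Put $Y_0=(\Lambda_0\otimes\Q/\Z)\times G_0(\bar k)$, and suppose $(V_\ell Y_0)^\Gamma=0$. We show by induction on $\#\Gamma$ that $\#Y_0^\Gamma\le2^{\dim V_\ell Y_0}$.

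If $\Gamma=\langle\sigma\rangle$, then $1-\sigma$ is an isogeny on each factor, and
\[ \#Y_0^\Gamma\le\det(1-\sigma\mid V_\ell Y_0)\le 2^{\dim V_\ell Y_0}. \]
Otherwise choose a proper normal subgroup $\Gamma'$ with cyclic quotient. Let $Y_1\subset Y_0$ be formed from $\Lambda_0^{\Gamma'}$ and the reduced identity component of $G_0^{\Gamma'}$, so that $V_\ell Y_1=(V_\ell Y_0)^{\Gamma'}$. Then $\#Y_0^\Gamma\le\#Y_1^{\Gamma/\Gamma'}\cdot\#(Y_0/Y_1)^{\Gamma'}$. The cyclic case bounds the first factor, and the induction hypothesis bounds the second. Since inertia groups are solvable, b) follows. \qed

Every point of $A^1$ has valuation at least $1/n$. By Theorem \ref{formal} with all $r_i=1/n$, we get $\#A^1[\tors]\le[ns]_p^d$. Together with Proposition \ref{index}, this gives the first inequality of part a). The second follows from $(1+\sqrt q)^2\le2q+2\le4q$ and $s\le2e$.

\subsection{The proof of parts b) and c)}\

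Suppose first that $p\nmid n$. Then $\Gamma$ is cyclic, and a generator $\sigma$ acts on $\mathfrak m_M/\mathfrak m_M^2$ through a primitive $n$th root of unity $\zeta\in\OO_M$. Choose a basis of eigenvectors for $\sigma$ in the cotangent space of $G$, lift it, and average over $\Gamma$ against the appropriate characters. This gives coordinates $x_1,\dots,x_d$ on the formal group of $\mathcal G$ with
\[ \sigma x_i=\zeta^{nj_i}x_i,\qquad j_i\in\{\tfrac1n,\tfrac2n,\dots,1\}. \]
For $P\in A^1$ we have $\sigma(x_i(P))=\zeta^{nj_i}x_i(P)$. So if $x_i(P)\neq 0$, its valuation is positive and congruent to $j_i$ modulo $\Z$. Hence
\begin{equation}\label{jumps}
v(x_i(P))\ge j_i\qquad\text{for all }P\in A^1 .
\end{equation}
Modulo $\Z$, the $j_i$ are Edixhoven's jumps \cite{Edixhoven}. Their relation with the eigenvalues of inertia, of which we use a simple form below, is studied in \cite{HN}.

Small $j_i$ allow more torsion in $A^1$. The following lemma shows that they also force $c$ to be small.

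\begin{lemma}\label{nine}
Exactly $\lambda$ of the $j_i$ are less than $1$. The denominator $m$ of any of these satisfies $\varphi(m)\le2\lambda$, and
\[ c\prod_{j_i<1}\frac1{\min\{j_i,\frac12\}}\ \le\ 9^\lambda . \]
\end{lemma}

Proof: The characteristic polynomial of $\sigma$ on $V_\ell G\oplus(\Lambda\otimes\Q_\ell)$ has integer coefficients. It is therefore a product $\prod_m\Phi_m^{a_m}$ of cyclotomic polynomials. We have $\sum_{m\ge2}a_m\varphi(m)=2\lambda$, and $c\le\prod_{m\ge2}\Phi_m(1)^{a_m}$ by Proposition \ref{index}b).

We claim that exactly $a_m\varphi(m)/2$ of the $j_i$ have denominator $m$, and that no such value occurs more than $a_m$ times. This may be checked separately for the contributions of $(T,\Lambda)$ and of $B$. For the first it follows from $\Lie T_{\bar k}=X_*(T)\otimes\bar k$ and $\Lambda\otimes\Q\cong X_*(T)\otimes\Q$. For the second, since $p\nmid n$ there is an equivariant isogeny of degree prime to $p$ from $B$ to a product $\prod B_m$, with $\Phi_m(\sigma)=0$ on $B_m$. This gives the number of $j_i$ with denominator $m$. The bound on multiplicities holds because the cotangent space of $B$ embeds in $H^1_{\mathrm{dR}}(B)$, where the characteristic polynomial of $\sigma$ is the reduction modulo $p$ of that on $V_\ell B$.

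The claim gives the first two assertions. It also reduces the inequality to showing that each $m\ge2$ contributes at most $9^{a_m\varphi(m)/2}$. For $m=2$ the contribution is $2^{a_2}2^{a_2/2}=8^{a_2/2}$.

For $m\ge3$, let $J$ be the set of the $\varphi(m)/2$ fractions in $(0,\frac12)$ with denominator $m$, and put $\psi(u)=4\sin^2\pi u$. Then
\[ \prod_{u\in J}\psi(u)=\Phi_m(1)\le3^{\#J}, \]
since $\Phi_m(1)$ is the prime dividing $m$ if $m$ is a prime power, and is $1$ otherwise. By the claim, the contribution of $m$ is largest when each $u\in J$ occurs $a_m$ times. So it is at most $\prod_{u\in J}(\psi(u)/u)^{a_m}$.

On $(0,\frac12)$, $\log\psi$ is a concave function of $\log u$, as its derivative $2\pi u\cot\pi u$ is decreasing. Comparing with the tangent at $u=\frac13$ gives $\psi(u)/3\le(3u)^\alpha$, where $\alpha=2\pi/(3\sqrt3)>1$. Therefore
\[ \prod_{u\in J}\frac{\psi(u)}{9u}\ \le\ \prod_{u\in J}\Big(\frac{\psi(u)}3\Big)^{1-1/\alpha}\ \le\ 1, \]
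as required. \qed

\begin{prop}\label{tame}
Suppose $p\nmid n$, and let $m$ be the largest denominator of the $j_i$. Then
\[ \#A(K)[\tors]\le\kappa\cdot9^\lambda\,(2q+2)^\mu\,[(1+\sqrt q)^2]^\beta\,s^d \]
holds with each of the two values
\[ \kappa_1=\max\Big\{1,\frac mp\Big\}^{\lambda}\max\Big\{1,\frac{2m}p\Big\}^{d-\lambda},\qquad\kappa_2=\Big(\frac qp\Big)^\lambda . \]
\end{prop}

Proof: Put $H=A^1[\tors]$. By Proposition \ref{index}a) and Lemma \ref{nine}, it suffices to show that
\begin{equation}\label{goal}
\#H\le\kappa\, s^d\prod_{j_i<1}\frac1{\min\{j_i,\frac12\}} .
\end{equation}

For $\kappa_1$, take $r_i=\min\{j_i,\frac p{2m}\}$. These numbers lie between $\frac1m$ and $\frac p{2m}$, so \eqref{jumps} and Theorem \ref{formal} give $\#H\le\prod s/r_i$. If $j_i=1$, then $1/r_i=\max\{1,\frac{2m}{p}\}$. If $j_i<1$, then $r_i\ge\min\{j_i,\frac12\}\min\{1,\frac pm\}$. This proves \eqref{goal}.

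For $\kappa_2$, put $u=s/(p[s]_p)<1$, and let $H'$ be the subgroup of points of $H$ with valuation greater than $u$. For $r>u$ we have $[s/r]_p\le[s]_p$, so Theorem \ref{formal} gives $\#H'\le[s]_p^d$.

Filter $H/H'$ by valuation. The graded piece of valuation $w\le u$ embeds in the $\Delta$-invariants of $\Lie G\otimes\mathfrak m_M^{nw}/\mathfrak m_M^{nw+1}$. The $\Gamma$-invariants of this space have dimension $\#\{i:j_i=w\}$ over $k_M$. By Hilbert 90, its $\Delta$-invariants have the same dimension over $k$. Hence $[H:H']\le q^\nu$, where $\nu=\#\{i:j_i\le u\}\le\lambda$. Thus
\[ \#H\le q^\nu[s]_p^d=\Big(\frac qp\Big)^\nu\Big(\frac su\Big)^\nu[s]_p^{d-\nu}\le\Big(\frac qp\Big)^\lambda s^d\prod_{j_i\le u}\frac1{j_i}, \]
which implies \eqref{goal}. \qed

We now finish the proof of the Main Theorem. In part c) we have $p>m(d)>2d+1$, so $p\nmid n$. Moreover $\lambda=d$ and $m\le m(d)<p$. So $\kappa_1=1$, and Proposition \ref{tame} gives \eqref{additive}.

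For part b), note that $q\le[(1+\sqrt q)^2]\le2q+2$. If $A$ is semistable, then $\lambda=0$ and $n=1$, and part a) gives the result. If $\lambda\ge1$ and $q\ge4n^d$, then $4^\lambda n^d\le q^\lambda$, and part a) again suffices.

It remains to treat $p>2d+1$, where $p\ge5$ and $p\nmid n$. Since $9q/p\le2q+2$, Proposition \ref{tame} with $\kappa_2$ gives \eqref{aniso}. If $p\ge11$ or $q=p$, then $9q/p\le[(1+\sqrt q)^2]$, so it also gives \eqref{potgood} when $\mu=0$. Otherwise $q\ge25$ and $(p,d)$ is $(5,1)$, $(7,1)$ or $(7,2)$. We may assume $\lambda\ge1$, and then $m\le6\lambda$ by Lemma \ref{nine}. In each of these cases $\kappa_1\le(12/7)^\lambda$, so $\kappa_19^\lambda\le q^\lambda$ and \eqref{potgood} follows. \qed

\subsection{Comparisons and open problems}\

For an elliptic curve with additive reduction, Flexor and Oesterl\'e \cite{FO} proved $\#E(K)[\tors]\le48e$. Part a) of the Main Theorem gives the analogous bound $O_d(e^d)$ in every dimension and for every $p$. For $d=1$ and $p\ge7$, part c) replaces $48e$ by $9pe/(p-1)$.

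We do not know whether \eqref{aniso} and \eqref{potgood} hold with no restriction on $K$. By Proposition \ref{tame}, in every dimension \eqref{aniso} holds if $p\ge5$ and $p\nmid n$, and \eqref{potgood} holds if $p\ge11$ and $p\nmid n$. So a counterexample would need $p\le2d+1$ and $q<4n^d$, and also either $p\le7$ or wild ramification.

Similarly, we do not know whether \eqref{additive} holds for $p\le m(d)$, even with another absolute constant in place of $9$. Proposition \ref{tame} shows that it does hold if $q=p$ and $p\nmid n$. For $2d+1<p\le m(d)$ it gives the bound with $9m(d)/p=O(\log\log3d)$ in place of $9$.

\section{Some attained values}

In this section we prove Theorem \ref{sharp}. In each case we construct an elliptic curve $E/K$ and take $A=E^d$. It suffices to exhibit the required number of torsion points on $E$, since the equalities then follow from the Main Theorem with $d=1$. Let $K_0/\Q_p$ be the unramified extension with residue field $\F_q$, and write $\boldsymbol\mu_N$ for the group of $N$th roots of unity.

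\subsection{Twisted Tate curves}\

Let $K'/K$ be a quadratic extension with nontrivial automorphism $\tau$, and let $\pi$ be a uniformizer of $K$. Let $E$ be the twist by $K'/K$ of the Tate curve with parameter $\pi^2$. Then
\[ E(K)=\{z\in K'^\times: z\,\tau(z)\in\pi^{2\Z}\}/\pi^{2\Z}. \]
The reduction is nonsplit multiplicative if $K'/K$ is unramified, and additive otherwise.

For part a), let $K_1/K_0$ be the unramified quadratic extension and put $K'=K_1(\boldsymbol\mu_{p^a})$. Let $\tau\in\Gal(K'/K_0)$ act nontrivially on $K_1$ and by inversion on $\boldsymbol\mu_{p^a}$, and let $K$ be its fixed field. Then $K'=KK_1$ is unramified over $K$. So $K$ has residue field $\F_q$ and $e=\varphi(p^a)$, that is, $s=p^a$. The group $E(K)$ contains $\boldsymbol\mu_{q+1}$, $\boldsymbol\mu_{p^a}$ and the class of $\pi$. Together they generate a subgroup of order $2(q+1)p^a$.

For part d), let $K'=K_0(\boldsymbol\mu_{p^a})$, and let $K$ be the fixed field of inversion. Then $K'/K$ is ramified, $s=p^a/2$, and $E(K)$ contains $\boldsymbol\mu_{p^a}$.

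\subsection{Canonical lifts}\

For part b), let $t=[2\sqrt q]$ if this is prime to $p$, and $t=[2\sqrt q]-1$ otherwise. By \cite[Theorem 4.1]{Waterhouse} there is an ordinary elliptic curve over $\F_q$ with $q+1+t$ points. Let $E/K_0$ be its Serre--Tate canonical lift. The $p$-divisible group of $E$ is the product of its connected and \'etale parts, so every $\F_q$-point lifts to a torsion point of $E(K_0)$.

The $p^a$-torsion of the connected part is cyclic of order $p^a$. Galois acts on it by a character that agrees with the cyclotomic character on inertia. The field $K$ cut out by this character is therefore totally ramified of degree $\varphi(p^a)$ over $K_0$. So $s=p^a$ and $\#E(K)[\tors]\ge(q+1+t)p^a$.

\subsection{Cubic twists}\

For part c), let $E_0$ be the curve $y^2=x^3+1$ over $F_0=\Q(\boldsymbol\mu_3)$, and let $\mathfrak p$ be a prime of $F_0$ above $p\equiv1\pmod3$. The curve $E_0$ has good ordinary reduction at $\mathfrak p$. Its $p^a$-torsion points in the kernel of reduction form the cyclic group $C=E_0[\mathfrak p^a]$. Galois acts on $C$ by a character
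\[ \chi:\Gal(\overline\Q/F_0)\ra(\Z/p^a\Z)^\times , \]
which is already surjective on the inertia group at $\mathfrak p$. The group $\boldsymbol\mu_3\subset\Aut(E_0)$ acts faithfully on $C$, so we may view it as a subgroup of $(\Z/p^a\Z)^\times$. It fixes the point $(0,1)$, which has order $3$.

Let $F$ be the fixed field of $\chi^{-1}(\boldsymbol\mu_3)$. It has degree $\varphi(p^a)/3$ over $F_0$ and is totally ramified at $\mathfrak p$. Let $E/F$ be the twist of $E_0$ by the character $g\mapsto\chi(g)^{-1}\in\boldsymbol\mu_3$. Both $C$ and $(0,1)$ become rational on $E$, so $\#E(F)[\tors]\ge3p^a$. The twisting character is ramified at the place above $\mathfrak p$, so $E$ has additive, potentially good reduction there.

Let $K$ be the compositum of $K_0$ with the completion of $F$ at this place. Then $s=p^a/3$, and $3p^a=9s$. This completes the proof of Theorem \ref{sharp}.

Finally, $[F:\Q]=2\varphi(p^a)/3$, so $\#E^d(F)[\tors]>(4[F:\Q])^d$. Letting $a$ grow shows that the exponent in Corollary \ref{global} is optimal.

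\end{document}
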